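\documentclass[11pt]{article}
\usepackage[scale=0.78]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\intd}{\,\mathrm{d}}

\title{Summation-by-parts operators for general function spaces:\\
Existence and sharp bounds on the number of nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
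Function-space summation-by-parts (FSBP) operators differentiate a prescribed
$K$-dimensional space $\F$ exactly. On unisolvent grids, a diagonal-norm FSBP
operator is known to exist precisely when there is a positive quadrature formula
that is exact for $(\F\F)'$. The smallest possible number of nodes is known when
$(\F\F)'$ is a Tchebyshev space. In this paper, both restrictions are removed and
the worst-case number of nodes is determined. If $\F\subset C^1$ contains the
constants, then $K(K+1)/2+1$ nodes suffice. If $\F$ contains $1$ and $x$, then
$K(K+1)/2$ nodes suffice. The first bound is attained for every $K$. The second is
attained for every $K\ge3$, even by spaces of polynomials. For analytic function
spaces, the same numbers of nodes yield operators that are nullspace consistent
and have the eigenvalue property.
\end{abstract}

\section{Introduction}

Summation-by-parts (SBP) operators reproduce integration by parts on a grid.
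Together with weakly imposed boundary conditions, they transfer energy estimates
from an initial boundary value problem to its semi-discretization. They go back
to Kreiss and Scherer \cite{KS} and are surveyed in \cite{FHZ,SN14}. Classical SBP
operators are exact for polynomials. Glaubitz, Nordstr\"om, and \"Offner \cite{GNO}
replaced the polynomials by an arbitrary finite-dimensional space $\F\subset C^1$,
which led to FSBP operators. Subsequent work has covered multiple dimensions
\cite{GKNO}, optimization-based constructions \cite{GNO25}, and entropy stability
\cite{HWG}.

The main result of \cite{GNO}, Corollary~4.6 there, concerns grids on which the
Vandermonde matrix of $\F$ has linearly independent columns. Such a grid supports
a diagonal-norm FSBP operator if and only if it supports a positive quadrature
formula that is exact for $\G=(\F\F)'$. The result does not say how large the grid
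has to be. Let $K=\dim\F$ and $L=\dim\G$. The least-squares formulas used in
\cite{GNO} are guaranteed to be positive if $1\in\G$ and the grid is large
\cite{Gl}, and the required size was observed to grow like $L^2$. Recently, Hale,
Harley, Nchupang, and Nordstr\"om \cite{HHNN} and Bercik, Patrascu, and Zingg
\cite{BPZ} found the optimal grids when $\G$ is a Tchebyshev space. These come from
generalized Gaussian quadrature \cite{KaSt} and have $L/2+1$ nodes if $L$ is even
and both endpoints are included.

Without the Tchebyshev property, the natural tool is Tchakaloff's theorem
\cite{Tch}, which gives positive formulas with at most $L$ nodes. See \cite{dDS,SU}
for refinements and for the sharpness of such bounds. This theory does not settle
the question, for two reasons. First, the nodes of such a formula need not include
the endpoints or satisfy the rank hypothesis, and an exact formula alone does not
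produce an operator (Example~\ref{ex:sin}). Second, $\G$ is far from arbitrary. Its
roughly $K^2/2$ dimensions are generated by only $K$ functions, so lower bounds for
unstructured spaces do not apply to it.

A further issue is that an FSBP operator may have spurious null vectors or
undamped modes. Nullspace consistency \cite{SN19} and the stronger eigenvalue
property \cite{Li} exclude these. The standard minimum-norm construction can
violate both \cite{BPZ,GILO}, and remedies based on optimization and sparsity
were proposed in these two works. Linders \cite{Li} restores the eigenvalue
property of a nullspace consistent operator by adding dissipation, which changes
the symmetric part of the operator.

In this paper, we characterize existence on an arbitrary grid and determine the
worst case of the smallest possible number of nodes, $N(\F)$. Our main result
(Corollary~\ref{cor:main}) is summarized in the following table.
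\begin{center}
\begin{tabular}{lcc}
\toprule
Assumption on $\F\subset C^1$ & Bound on $N(\F)$ & Largest $N(\F)$ in dimension $K$\\
\midrule
neither endpoint is a common zero of $\F$ & $L+2$ & $K(K+1)/2+2$\\
$1\in\F$ & $L+2$ & $K(K+1)/2+1$\\
$1,x\in\F$ and $K\ge3$ & $L+1$ & $K(K+1)/2$\\
\bottomrule
\end{tabular}
\end{center}
The second row covers all spaces for which \cite{GNO} guarantees conservation. The
last value is attained on an open set of spaces, so the factor of two gained by
Gaussian quadrature is not available in general. For analytic $\F$, the eigenvalue
property costs neither additional nodes nor dissipation.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:quad} treats
existence on a given grid. The upper bounds are proved in Section~\ref{sec:upper},
and the eigenvalue property is addressed in Section~\ref{sec:eig}.
Section~\ref{sec:examples} provides the examples that attain the bounds. Open
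questions are collected in Section~\ref{sec:summary}.

\section{FSBP operators and their number of nodes}\label{sec:prelim}

Throughout, $\F\subset C^1([x_L,x_R])$ is a real function space of dimension
$K\ge1$. A grid $\x$ consists of nodes $x_L=x_1<\dots<x_N=x_R$, and we write
$f(\x)=[f(x_1),\dots,f(x_N)]^T$. We use the definition from \cite{GNO} and, except
in Remark~\ref{rem:dense}, consider only diagonal norms.

\begin{definition}[FSBP operators]
A real matrix $D=P^{-1}Q$ is an \emph{FSBP operator} for $\F$ if
\begin{itemize}
\item[(i)] $Df(\x)=f'(\x)$ for all $f\in\F$,
\item[(ii)] $P=\diag(p_1,\dots,p_N)$ with all $p_n>0$, and
\item[(iii)] $Q+Q^T=B=\diag(-1,0,\dots,0,1)$.
\end{itemize}
We denote by $N(\F)$ the smallest $N$ for which such an operator exists.
\end{definition}

\begin{definition}[see \cite{GILO,Li}]
An FSBP operator is \emph{nullspace consistent} if $\ker D=\Span\{\mathbf 1\}$. It
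has the \emph{eigenvalue property} if, for every $\sigma>1/2$, all eigenvalues of
$D+\sigma P^{-1}e_1e_1^T$ have positive real part.
\end{definition}

Let $\G=\Span\{(fg)' \mid f,g\in\F\}$ and $L=\dim\G$. Counting products of basis
functions gives
\begin{equation}\label{eq:L}
L\le\frac{K(K+1)}2,\qquad\text{and}\qquad L\le\frac{K(K+1)}2-1\quad\text{if }1\in\F .
\end{equation}
We fix an $L^2$-orthonormal basis $\phi_1,\dots,\phi_L$ of $\G$ and set
\[
\Phi(x)=[\phi_1(x),\dots,\phi_L(x)]^T,\qquad T=\int_{x_L}^{x_R}\Phi(x)\intd x .
\]
A quadrature formula with nodes $x_n$ and weights $p_n$ is \emph{$\G$-exact} if
$\sum_np_n\Phi(x_n)=T$, and it is \emph{positive} if all $p_n>0$. A set of points
is \emph{unisolvent} for a function space if only the zero function of that space
vanishes on it. A nonempty $\G$-unisolvent set is $\F$-unisolvent. Indeed, if
$f\in\F$ vanishes on it, then so does $(f^2)'$, whence $f^2$ is constant and
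therefore zero.

\section{FSBP operators and quadrature formulas}\label{sec:quad}

\subsection{A characterization on arbitrary grids}

We begin by replacing the rank hypothesis of \cite[Corollary~4.6]{GNO} with a
condition that is also necessary. The proof is a coordinate-free form of the
extension argument of Hicken, Del Rey Fern\'andez, and Zingg \cite[Theorem~3.3]{HFZ}.
We use the inner product $\langle u,v\rangle=v^*Pu$, and orthogonality and adjoints
of grid quantities refer to it. Condition (iii) then says that
\begin{equation}\label{eq:A}
A=D-\tfrac12P^{-1}B
\end{equation}
is skew-adjoint. Let $U=\{f(\x)\mid f\in\F\}\subset\R^N$.

\begin{theorem}[Existence on a given grid]\label{thm:char}
Let a grid and positive weights $p_n$ be given. An FSBP operator with
$P=\diag(p_1,\dots,p_N)$ exists if and only if
\begin{itemize}
\item[(a)] the quadrature formula with nodes $x_n$ and weights $p_n$ is $\G$-exact, and
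\item[(b)] every $f\in\F$ with $f(\x)=0$ satisfies $f'(\x)=0$.
\end{itemize}
If $D$ is one such operator, then all of them are given by $D+Z$, where $Z$ is real,
skew-adjoint, and vanishes on $U$.
\end{theorem}

\begin{proof}
Condition (b) is necessary by (i). If it holds, then
$A_0f(\x)=f'(\x)-\frac12P^{-1}Bf(\x)$ defines a linear map $A_0:U\to\R^N$. By
\eqref{eq:A}, the operators correspond to the skew-adjoint extensions of $A_0$ to
$\R^N$, which gives the last assertion. For $u=f(\x)$ and $v=g(\x)$,
\[
\langle A_0u,v\rangle+\langle u,A_0v\rangle
=\sum_{n=1}^Np_n(fg)'(x_n)-\int_{x_L}^{x_R}(fg)'\intd x .
\]
Hence (a) is necessary. Conversely, assume (a). Let $\Pi$ be the orthogonal
projection onto $U$, and let $M=A_0\Pi$, with adjoint $M^\dagger$. The identity above
shows that $\Pi M+M^\dagger\Pi=0$. Therefore $A=M-M^\dagger(I-\Pi)$ is skew-adjoint,
and it extends $A_0$.
\end{proof}

\begin{example}\label{ex:sin}
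Condition (b) cannot be omitted. For $\F=\Span\{1,\sin\pi x\}$ on $[0,1]$, we have
$\G=\Span\{\cos\pi x,\sin2\pi x\}$. The two-point trapezoidal rule is positive and
$\G$-exact, but $f=\sin\pi x$ violates (b).
\end{example}

\subsection{Existence on fine grids}

The next lemma is the usual least-squares correction of a Riemann sum; compare
\cite{Gl,Hu}. We include the proof because we do not assume that $1\in\G$.

\begin{lemma}\label{lem:fine}
There is $h_0>0$ such that, on every grid with $\max_n(x_{n+1}-x_n)<h_0$, the vectors
$\Phi(x_2),\dots,\Phi(x_{N-1})$ span $\R^L$ and $T=\sum_{n=2}^{N-1}q_n\Phi(x_n)$ with
all $q_n>0$.
\end{lemma}

\begin{proof}
Let $w_n=(x_{n+1}-x_{n-1})/2$ for $2\le n\le N-1$. As the mesh width tends to zero,
\[
\Gamma=\sum_nw_n\Phi(x_n)\Phi(x_n)^T\to I,\qquad r=T-\sum_nw_n\Phi(x_n)\to0 .
\]
On fine grids, $\Gamma$ is thus invertible, and the weights
$q_n=w_n(1+\Phi(x_n)^T\Gamma^{-1}r)$ are positive and reproduce $T$.
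\end{proof}

Let $Y$ be the set of interior nodes of such a grid, and let
\begin{equation}\label{eq:Theta}
\Theta=\Big\{\sum_{y\in Y}q_y\Phi(y)\ \Big|\ q_y>0\text{ for all }y\in Y\Big\}.
\end{equation}
By Lemma~\ref{lem:fine}, $\Theta$ is an open subset of $\R^L$ that contains $T$. We
can therefore give small positive weights to the endpoints and remain exact.
Moreover, $Y$ is $\G$-unisolvent and hence $\F$-unisolvent. Theorem~\ref{thm:char}
yields the following.

\begin{corollary}\label{cor:fine}
For every $\F$, every sufficiently fine grid supports an FSBP operator.
\end{corollary}

\section{Construction of FSBP operators with few nodes}\label{sec:upper}

We now fix one set $Y$ and the corresponding set $\Theta$ in \eqref{eq:Theta}. We say
that a finite set $S\subset[x_L,x_R]$ \emph{carries} $R\in\R^L$ if the vectors
$\Phi(s)$, $s\in S$, are linearly independent and $R$ is a combination of them with
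positive coefficients. The empty set carries $0$. Clearly $|S|\le L$. By
Carath\'eodory's theorem for cones, every $R\in\Theta$ is carried by a subset of $Y$.

The difficulty is to obtain condition (b) of Theorem~\ref{thm:char} without adding
nodes. To this end, we work with a carrying set that is as \emph{large} as possible.

\subsection{Moving the nodes}

\begin{lemma}\label{lem:move}
Let $S=\{s_1,\dots,s_m\}$ carry $R\in\Theta$. If $S'=\{s_1',\dots,s_m'\}$ and $R'$ are
sufficiently close to $S$ and $R$, then there is $Y'\subset Y\setminus S'$ such that
$S'\cup Y'$ carries $R'$.
\end{lemma}

\begin{proof}
Write $R=\sum_jc_j\Phi(s_j)=\sum_yq_y\Phi(y)$ with positive coefficients. For $S'$
near $S$, the vectors $\Phi(s_j')$ form a basis of their span $V'$, and the
associated coordinate maps are uniformly bounded. Fix $t\in(0,1)$. As
$(S',R')\to(S,R)$, the vector $R'-(1-t)\sum_jc_j\Phi(s'_j)$ tends to $tR$. Since
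$\Phi(Y)$ spans $\R^L$, this vector eventually equals $\sum_y\tilde w_y\Phi(y)$ with
$0\le\tilde w_y\le2tq_y$.

Among all $w\ge0$ with $R'-\sum_yw_y\Phi(y)\in V'$, choose one that minimizes
$\sum_yw_y$ and, subject to this, has the smallest support $Y'$. The vectors
$\Phi(y)$, $y\in Y'$, are linearly independent modulo $V'$. Otherwise, $w$ could be
moved along a dependency, without increasing its sum, until one more entry vanishes.
Finally,
\[
R'-\sum_yw_y\Phi(y)=(1-t)\sum_jc_j\Phi(s_j')+\sum_y(\tilde w_y-w_y)\Phi(y).
\]
The last sum lies in $V'$. It is $O(t)$, uniformly in $S'$ and $R'$, because
$\sum_yw_y\le\sum_y\tilde w_y$. The coefficient of $\Phi(s_j')$ is therefore
$c_j+O(t)$, which is positive if $t$ was fixed small enough.
\end{proof}

\subsection{Upper bounds}

\begin{theorem}[Upper bounds]\label{thm:upper}
\leavevmode
\begin{itemize}
\item[(a)] If neither endpoint is a common zero of the functions in $\F$, then
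$N(\F)\le L+2$.
\item[(b)] If $1,x\in\F$, then $N(\F)\le L+1$.
\end{itemize}
\end{theorem}

\begin{proof}
Call a pair $(R,S)$ \emph{admissible} if $R\in\Theta$, the set $S$ carries $R$, and
\begin{align*}
&\text{in case (a):}&&R=T-\alpha\Phi(x_L)-\beta\Phi(x_R),\quad \alpha,\beta>0,
 &&S\subset(x_L,x_R);\\
&\text{in case (b):}&&R=T-\beta\Phi(x_R),\quad\beta>0,&&x_L\in S\subset[x_L,x_R).
\end{align*}
An admissible pair gives a positive and $\G$-exact formula on the grid
$S\cup\{x_L,x_R\}$. This grid has at most $L+2$ nodes in case (a) and at most $L+1$
nodes in case (b).

Admissible pairs exist. In case (a), take $\alpha,\beta$ small and apply
Carath\'eodory's theorem. In case (b), take $\beta$ small and consider all
nonnegative weights on $Y\cup\{x_L\}$ that represent $R$. They form a polytope,
which is bounded because $1\in\G$. Since $\Theta$ is open, some point of this
polytope has positive weight at $x_L$, and so does some vertex. The support of that
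vertex carries $R$.

Choose an admissible pair with $|S|$ maximal, and let $V=\Span\Phi(S)$. Suppose that
$S'$ arises by slightly moving points of $S\cap(x_L,x_R)$, and that $R'$ arises by
slightly changing the parameters $\alpha,\beta$. The pair $(R',S'\cup Y')$ from
Lemma~\ref{lem:move} is admissible. By maximality $Y'=\emptyset$, so that
\begin{equation}\label{eq:rigid}
R'\in\Span\Phi(S').
\end{equation}
Apply this with $R'=R$, moving a single interior point $s\in S$ to $y$. Since the
coefficient of $\Phi(s)$ in $R$ is nonzero, $\Phi(s)\in\Span\Phi(S')$. Comparing
dimensions gives $\Span\Phi(S')=V$, so $\Phi(y)\in V$. A function $c^T\Phi\in\G$
vanishes on $S$ exactly when $c\perp V$. Consequently,
\begin{equation}\label{eq:near}
\text{every function in $\G$ that vanishes on $S$ vanishes near each interior node.}
\end{equation}

It remains to verify condition (b) of Theorem~\ref{thm:char}. Let $f\in\F$ vanish at
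all nodes. Then $(f^2)'$ vanishes on $S$. By \eqref{eq:near}, $f^2$ is constant, and
hence zero, near each interior node. Thus $f'=0$ at the interior nodes.

In case (a), apply \eqref{eq:rigid} with $S'=S$ and vary $\alpha$ and $\beta$. This
shows that $\Phi(x_L),\Phi(x_R)\in V$. For every $g\in\F$, the function $(fg)'$
vanishes on $S$ and therefore at both endpoints, where it equals $f'g$. By
assumption, this forces $f'(x_L)=f'(x_R)=0$.

In case (b), exactness for $f'$ and $(xf)'$ gives
\[
p_1f'(x_L)+p_Nf'(x_R)=0,\qquad x_Lp_1f'(x_L)+x_Rp_Nf'(x_R)=0 .
\]
Again $f'(x_L)=f'(x_R)=0$.
\end{proof}

\section{Nullspace consistency and the eigenvalue property}\label{sec:eig}

Let $E=\Span\{e_1,e_N\}\subset\C^N$. Its orthogonal complement consists of the
vectors $v$ with $v_1=v_N=0$. We first recall a standard reformulation; compare
\cite{Li}. If $(D+\sigma P^{-1}e_1e_1^T)v=\lambda v$, then
\[
2\operatorname{Re}\lambda\,\langle v,v\rangle=|v_N|^2+(2\sigma-1)|v_1|^2 .
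\]
The eigenvalue property therefore holds if and only if the skew-adjoint matrix $A$ in
\eqref{eq:A} has no eigenvector in $E^\perp$. If $1\in\F$, it implies nullspace
consistency. Indeed, $Dv=0$ gives $v_N-v_1=\mathbf 1^TQv=0$, so that
$v-v_1\mathbf 1\in E^\perp\cap\ker A$.

\subsection{A sufficient condition on the grid}

For $\lambda\in\C$, let
\[
\F_\lambda=\{f\in\F+i\F\mid f'=\lambda f\text{ at all interior nodes}\}.
\]
We consider the following two conditions.
\begin{itemize}
\item[(H1)] The interior nodes are $\F$-unisolvent.
\item[(H2)] If $\lambda\in i\R$, $f\in\F_\lambda$, and $f(x_L)=0$, then $f=0$.
\end{itemize}
Under (H1), some $K$ interior nodes give an invertible Vandermonde matrix $F$. If
$F_x$ is the corresponding matrix of derivatives, then $\F_\lambda$ embeds in the
$\lambda$-eigenspace of $F^{-1}F_x$. Hence
\begin{equation}\label{eq:sum}
\sum_{\lambda\in\C}\dim\F_\lambda\le K .
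\end{equation}
Furthermore,
\begin{equation}\label{eq:H2}
\text{(H2) holds whenever $\{x_1,\dots,x_{N-1}\}$ is $\G$-unisolvent.}
\end{equation}
To see this, note that for $f$ as in (H2), the function
$(|f|^2)'=2\operatorname{Re}(\bar ff')\in\G$ vanishes at $x_1,\dots,x_{N-1}$. Thus
$|f|$ is constant and equal to $|f(x_L)|=0$.

\begin{theorem}[Eigenvalue property]\label{thm:eig}
Suppose that a grid satisfies (H1) and (H2), and that $P$ contains the weights of a
positive and $\G$-exact formula on it. Then the FSBP operators with norm matrix $P$
form a nonempty affine space, and all of them outside a proper algebraic subset have
the eigenvalue property.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:char}, the matrices $A$ form a nonempty affine space. Its
direction space $\mathcal Z$ consists of the real skew-adjoint maps of $W=U^\perp$,
extended by zero on $U$. From now on, $U$ and $W$ are complexified, and $v_W$ denotes
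the component of $v$ in $W$.

The matrix $A$ has an eigenvector in $E^\perp$ if and only if the vectors $A^je_1$,
$A^je_N$ with $0\le j<N$ do not span $\C^N$. This is an algebraic condition. It
suffices to show that it does not hold for all $A$, so suppose that it does. We use
the following consequence of semialgebraic choice and cell decomposition
\cite[Chapters~6 and~7]{vdD}: a semialgebraic subset of $\R^m\times\R^n$ that projects
onto $\R^m$ contains the graph of a $C^1$ map defined on an open ball. It provides
$C^1$ functions $\lambda(A)\in i\R$ and $v(A)\in E^\perp\setminus\{0\}$ with
$Av=\lambda v$, for $A$ in a ball of the affine space.

For such $A$, let
\[
\mathcal K=\{k\in\C^N\mid(A-\lambda)k\in E\}.
\]
The range of $A-\lambda$ is orthogonal to $v$. Its projection onto $E^\perp$ thus has
dimension at most $N-3$, so $\dim\mathcal K\ge3$. The map $f\mapsto f(\x)$ identifies
$\F_\lambda$ with $\mathcal K\cap U$. By (H2), this space has dimension at most one
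and does not contain $v$. Since $v\in\mathcal K$, we get $v_W\ne0$.

Differentiating $Av=\lambda v$ in a direction $Z\in\mathcal Z$ gives
$(A-\lambda)\dot v+Zv=\dot\lambda v$ with $\dot v\in E^\perp$. For $k\in\mathcal K$, we
have $\langle(A-\lambda)\dot v,k\rangle=-\langle\dot v,(A-\lambda)k\rangle=0$, and hence
\begin{equation}\label{eq:var}
\langle Zv,k\rangle=\dot\lambda\,\langle v,k\rangle .
\end{equation}
If $\langle Zv,k\rangle=0$ for all $Z\in\mathcal Z$, then $v_i\bar k_j=v_j\bar k_i$ in
real orthonormal coordinates on $W$. This means that $k_W$ lies on the line
$\C\,\overline{v_W}$.

By \eqref{eq:var}, this applies to all $k\in\mathcal K\cap v^\perp$, a space of
dimension at least two. Some nonzero $k\in\mathcal K$ therefore has $k_W=0$, and so
$\F_\lambda\neq\{0\}$. By \eqref{eq:sum}, the continuous function $\lambda(A)$ takes
only finitely many values and is thus constant. Now $\dot\lambda=0$ in
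\eqref{eq:var}, so $k_W\in\C\,\overline{v_W}$ for all $k\in\mathcal K$. It follows that
$\dim(\mathcal K\cap U)\ge2$, a contradiction.
\end{proof}

\subsection{Consequences for the number of nodes}

\begin{corollary}\label{cor:eig}
\leavevmode
\begin{itemize}
\item[(a)] For every $\F$, an FSBP operator with the eigenvalue property exists on
every sufficiently fine grid, and also on some grid with at most $L+2K+2$ nodes.
\item[(b)] If the functions in $\F$ are real analytic on $(x_L,x_R)$, then both bounds
of Theorem~\ref{thm:upper} are met by operators with the eigenvalue property.
\end{itemize}
\end{corollary}

\begin{proof}
(a) On fine grids, the interior nodes are $\G$-unisolvent by Lemma~\ref{lem:fine}, so
(H1) and (H2) hold. For the second claim, start from $K$ interior points that are
$\F$-unisolvent. As long as some $f\in\F_\lambda$ violates $f'=\lambda f$ at a point of
$(x_L,x_R)$, add this point. Each step lowers the sum in \eqref{eq:sum}, so at most $K$
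points are added. Afterwards, every element of $\F_\lambda$ is a multiple of
$e^{\lambda x}$, and (H2) holds. Give these points and the endpoints positive weights
so small that the remainder of $T$ lies in $\Theta$. This remainder is carried by at
most $L$ points of $Y$. Adding them preserves (H1) and (H2).

(b) Take the maximal admissible pair from the proof of Theorem~\ref{thm:upper}. If
there is no interior node, then $E^\perp=\{0\}$ and there is nothing to prove.
Otherwise, \eqref{eq:near} and analyticity show that $S$ is $\G$-unisolvent. Hence
$|S|=L$, and (H2) follows from \eqref{eq:H2}. In Theorem~\ref{thm:upper}(a), the set
$S$ consists of interior nodes, so (H1) holds as well.

In Theorem~\ref{thm:upper}(b), we may assume $K\ge3$, since two nodes suffice for
$\Span\{1,x\}$. Choose a basis $f_1,\dots,f_K$ with strictly increasing orders of
vanishing at an interior point. The products
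$f_1f_1,\dots,f_1f_K,f_2f_K,\dots,f_Kf_K$ have $2K-1$ distinct orders, so $L\ge2K-2$.
Thus there are $L-1\ge K$ interior nodes. Since $\Phi(S)$ is a basis of $\R^L$, we can
move them slightly while keeping a positive exact formula and the $\G$-unisolvence of
$S$. The nonzero analytic function $\det[f_i(y_j)]_{i,j=1}^K$ does not vanish on any
open set, so a small move achieves (H1). Theorem~\ref{thm:eig} now applies.
\end{proof}

\section{Some extremal examples}\label{sec:examples}

We now show that the bounds cannot be improved. The functions are introduced one at
a time, and each new function varies on an interval on which the earlier ones barely
change. Its products with the earlier functions can then be prescribed freely, and
each product forces a node of its own.

\subsection{Paths that require many nodes}

A \emph{path} is a continuous map $\gamma:[a,b]\to\R^k$ together with finitely many
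\emph{break points}, including $a$ and $b$, such that $\gamma$ is $C^\infty$ on each
closed interval between consecutive break points. A \emph{rule} is a finitely
supported measure $\mu\ge0$ on $[a,b]$ without atoms at break points. Its
\emph{defect} is
\begin{equation}\label{eq:defect}
\max_q\Big|\int(q\circ\gamma)'\intd\mu-q(\gamma(b))+q(\gamma(a))\Big|,
\end{equation}
where $q$ runs over the monomials of degree one and two in $k$ variables. There are
$n_k=k(k+3)/2$ such monomials. An invertible affine change of coordinates in $\R^k$
changes the defect by at most a constant factor.

\begin{lemma}\label{lem:path}
For every $k\ge2$, there are a path in $\R^k$ with $\sum_i\gamma_i'\ge1/2$ and a number
$\rho>0$ such that every rule with defect at most $\rho$ has at least $n_k$ atoms. For
$k=1$, the same holds with $\rho=0$.
\end{lemma}

\begin{proof}
For $k=1$, take $\gamma(t)=t$ on $[-1,1]$ with an additional break point at $0$. A rule
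with defect zero has mass $2$ and mean $0$, so it has at least two atoms.

For $k\ge2$, let $J=[2/5,3/5]$. We use the following observation. Suppose that
\begin{equation}\label{eq:gap}
\mu((0,1))=1+O(\eps),\qquad\int_{(0,1)}\big(t-\tfrac12\big)\intd\mu=O(\eps),\qquad
\mu(J)\le\tfrac25+O(\eps).
\end{equation}
Then, for small $\eps$, the measure $\mu$ has an atom in $(0,2/5)$ and an atom in
$(3/5,1)$. Otherwise, the integral in \eqref{eq:gap} would have modulus at least
$\frac1{10}[\mu((0,1))-2\mu(J)]\ge\frac1{50}-O(\eps)$.

\emph{The case $k=2$.} Let $h(t)=\int_0^t\chi_{J\cup(-J)}$, which vanishes near $0$, and
define
\[
\gamma(t)=\big(t,\ \eps h(t)/t\big)\ \text{ on }[-1,0],\qquad
\gamma(t)=\big(\eps h(t)/t,\ t\big)\ \text{ on }[0,1].
\]
The break points are $0$, $\pm1$, and the endpoints of $\pm J$. Let $\mu$ have defect at
most $\rho=\eps^2$. Since $\gamma_1'+\gamma_2'=1+O(\eps)$, its total mass is $O(1)$.
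Since $\gamma_1\gamma_2=\eps h$, we have $\mu(J\cup(-J))=2/5+O(\eps)$. In particular,
there is an atom in $J\cup(-J)$. The monomials $\gamma_2$ and $\gamma_2^2$ now give
\eqref{eq:gap}, and hence two atoms in $(0,1)\setminus J$. In the same way, $\gamma_1$ and
$\gamma_1^2$ give two atoms in $(-1,0)\setminus(-J)$. This makes $5=n_2$ atoms once $\eps$
is fixed small enough.

\emph{From $k$ to $k+1$.} After translations, the given path is defined on $[a,0]$ and
ends at the origin. Split $J$ into $k$ intervals $J_i$ of equal length, and let
$h_i(t)=\int_0^t\chi_{J_i}$. Define
\[
\tilde\gamma(t)=(\gamma(t),0)\ \text{ on }[a,0],\qquad
\tilde\gamma(t)=\big(\eps h_1(t)/t,\dots,\eps h_k(t)/t,\ t\big)\ \text{ on }[0,1],
\]
adding $1$ and the endpoints of the $J_i$ to the break points. Let $\mu$ have defect at
most $\eps^2$ for $\tilde\gamma$. The monomials that contain the last coordinate vanish
on $[a,0]$, and they equal $t$, $t^2$, and $\eps h_i$ on $[0,1]$. They yield
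$\mu(J_i)=|J_i|+O(\eps)$ and \eqref{eq:gap}. Thus there are at least $k+2$ atoms in
$(0,1)$.

All other monomials are $O(\eps)$ on $[0,1]$, together with their derivatives, and
$\mu((0,1))=O(1)$. The restriction of $\mu$ to $[a,0]$ therefore has defect $O(\eps)$ for
$\gamma$. For small $\eps$, it has at least $n_k$ atoms. The total is at least
$n_k+k+2=n_{k+1}$. Finally, $\sum_i\tilde\gamma_i'=1+O(\eps)$ on $[0,1]$.
\end{proof}

We next make these paths monotone and smooth. Replace $\gamma_i$ by
$\sum_j\gamma_j+\theta\gamma_i$. For small $\theta>0$, this is an invertible linear change
after which all coordinates are strictly increasing. Shift and scale each coordinate so
that it runs from $-1$ to $0$. Then choose an increasing $C^\infty$ bijection
$\psi:[-1,0]\to[a,b]$ whose derivatives of all orders vanish at the preimages of the
break points, and set $\varphi=\gamma\circ\psi$.

A measure $\sum_np_n\delta_{s_n}$ on $[-1,0]$ with $p_n\ge0$ induces the rule
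$\sum_np_n\psi'(s_n)\delta_{\psi(s_n)}$ for $\gamma$. The defect \eqref{eq:defect} of the
former with respect to $\varphi$ equals that of the latter with respect to $\gamma$. We
have thus obtained $\varphi_1,\dots,\varphi_k\in C^\infty([-1,0])$ with the following
properties.
\begin{itemize}
\item[(P1)] Each $\varphi_i$ increases strictly from $-1$ to $0$, and all its derivatives
vanish at both endpoints. If $k=1$, then $\varphi_1'$ also vanishes where
$\varphi_1=-1/2$.
\item[(P2)] Every finitely supported measure $\mu\ge0$ with defect zero for $\varphi$ has
at least $n_k$ atoms in $(-1,0)$. If $k\ge2$, a sufficiently small defect is enough.
\end{itemize}

\subsection{Lower bounds}

Affine changes of $x$ preserve $N(\F)$ and the classes of spaces below, so we may choose
the interval freely.

\begin{theorem}[Lower bounds]\label{thm:lower}
There is a $K$-dimensional space $\F\subset C^\infty$ with
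\begin{itemize}
\item[(a)] $1\in\F$ and $N(\F)\ge K(K+1)/2+1$, for every $K\ge1$;
\item[(b)] no common zero and $N(\F)\ge K(K+1)/2+2$, for every $K\ge1$;
\item[(c)] $1,x\in\F$ and $N(\F)\ge K(K+1)/2$, for every $K\ge3$.
\end{itemize}
In (c), the inequality persists under $C^1$-small perturbations of the basis functions
other than $1$ and $x$. In particular, $\F$ can be taken to consist of polynomials.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:char}, it suffices to count the nodes of positive $\G$-exact
formulas. Each space below is spanned by $K$ functions. These are linearly independent,
since the lower bound would otherwise contradict Theorem~\ref{thm:upper} and
\eqref{eq:L}.

(a) Let $k=K-1$ and $\F=\Span\{1,\varphi_1,\dots,\varphi_k\}$. By (P2), there are at least
$n_k=K(K+1)/2-1$ interior nodes. This is trivially true for $k=0$ as well.

(b) Again let $k=K-1$, and extend the $\varphi_i$ by zero to $[-1,1]$. Let
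$f_0\in C^\infty([-1,1])$ equal $1$ on $[-1,0]$ and increase to $2$ on $[0,1]$, with
$f_0'(1)=0$. Take $\F=\Span\{f_0,\varphi_1,\dots,\varphi_k\}$. Since
$f_0\varphi_i=\varphi_i$, there are at least $n_k$ nodes in $(-1,0)$. Exactness for
$(f_0^2)'$ requires another node in $(0,1)$.

(c) Let $k=K-2$. Choose $g_1,\dots,g_k\in C^\infty([0,4])$ that vanish near $0$ and satisfy
\[
g_i\le1,\qquad\int_0^4g_i\intd x>0,\qquad g_1(4)=-5,
\]
and for which the sets $\{g_i>0\}$ are pairwise disjoint subsets of $(0,1)$. For instance,
take disjoint bumps and add a thin negative spike at $x=4$ to the first. Let
$h_i(x)=\int_0^xg_i$ and $\tau=\frac{\eps}2\min_ih_i(4)$, with $\eps>0$ small. On
$[-\tau,4]$, define the smooth functions
\[
f_i(x)=\varphi_i(x/\tau)\ \text{ for }x\le0,\qquad f_i(x)=\eps h_i(x)/x\ \text{ for }x>0,
\]
and let $\F=\Span\{1,x,f_1,\dots,f_k\}$. By (P1) and the choice of $\tau$,
\begin{equation}\label{eq:sign}
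(xf_i)'\le f_i\le0\ \text{ on }[-\tau,0],\qquad(xf_i)'=\eps g_i\ \text{ on }[0,4],\qquad
\int_{-\tau}^4(xf_i)'\intd x=\eps h_i(4)-\tau>0 .
\end{equation}
Consider any $\G$-exact formula with nonnegative weights $p_n$. The weights sum to
$4+\tau\le5$. We count its nodes in three disjoint intervals.

\emph{At least $k$ nodes lie in $(0,1)$.} By \eqref{eq:sign}, each set $\{g_i>0\}$ contains
one.

\emph{At least one node lies in $(1,4)$.} Otherwise, the weight $p$ at $x=4$ satisfies
$3p\ge\int_{-\tau}^4(x-1)\intd x>3$. Then $\sum_np_n(xf_1)'(x_n)\le\eps(5-5p)<0$, which
contradicts \eqref{eq:sign}.

\emph{At least $n_k$ nodes lie in $(-\tau,0)$.} On $[0,4]$, the $f_i$ and their derivatives
are $O(\eps)$. Hence $\sum_{x_n\le0}(p_n/\tau)\delta_{x_n/\tau}$ has defect $O(\eps)$ for
$\varphi$. For $k\ge2$, the claim follows from (P2). For $k=1$, the monomial of degree one
shows that there is at least one such node. Suppose that there is exactly one, $\tau s$,
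with weight $p$. Then
\[
(p/\tau)\varphi_1'(s)=1+O(\eps),\qquad 2(p/\tau)\varphi_1(s)\varphi_1'(s)=-1+O(\eps),
\]
so $\varphi_1(s)=-1/2+O(\eps)$. By (P1), $\varphi_1'(s)\to0$ as $\eps\to0$, and thus
$p/\tau\to\infty$. On the other hand, \eqref{eq:sign} gives $0<p\varphi_1(s)+5\eps$, so that
$p=O(\eps)=O(\tau)$. This is a contradiction for small $\eps$.

Fix $\eps$ small enough. Then every nonnegative $\G$-exact formula has at least
$n_k+k+1=K(K+1)/2-2$ interior nodes, which proves (c).

Finally, let $f_i^{(j)}\to f_i$ in $C^1$, and suppose that each space
$\Span\{1,x,f_1^{(j)},\dots,f_k^{(j)}\}$ admits an operator with fewer than $K(K+1)/2$ nodes.
The weights are bounded by $5$. Along a subsequence, the number of nodes is constant and the
nodes and weights converge. The limit is a nonnegative $\G$-exact formula with fewer than
$K(K+1)/2-2$ interior nodes, which is impossible. Since polynomials are dense in $C^1$, the
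last assertion follows.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower}, together with \eqref{eq:L} and
Corollary~\ref{cor:eig}, give our main result.

\begin{corollary}[The worst-case number of nodes]\label{cor:main}
The maximum of $N(\F)$ over $K$-dimensional spaces $\F\subset C^1([x_L,x_R])$ equals
\begin{itemize}
\item[(a)] $K(K+1)/2+2$ among spaces for which neither endpoint is a common zero;
\item[(b)] $K(K+1)/2+1$ among spaces that contain $1$;
\item[(c)] $K(K+1)/2$ among spaces that contain $1$ and $x$, if $K\ge3$.
\end{itemize}
The value in (c) is also the maximum among analytic spaces that contain $1$ and $x$, whether
or not the operator is required to be nullspace consistent and to have the eigenvalue property.
\end{corollary}

For example, there is a polynomial $z$ such that $\Span\{1,x,z\}$ requires six nodes, whereas
$\Span\{1,x,x^2\}$ requires three.

\begin{remark}[Nondiagonal norms]\label{rem:dense}
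The quadratic growth is caused by the diagonal norm. Choose a grid with at most $2K+2$ nodes
that is unisolvent for $\mathcal H=\F+\{f'\mid f\in\F\}$. There is a symmetric positive
definite $P$ with $u(\x)^TPv(\x)=\int uv\intd x$ for all $u,v\in\mathcal H$. For this $P$, the
map $A_0$ in the proof of Theorem~\ref{thm:char} satisfies
$\langle A_0u,v\rangle+\langle u,A_0v\rangle=0$ on $U$. The extension used there then gives an
operator with norm matrix $P$.
\end{remark}

\section{Concluding thoughts}\label{sec:summary}

Every finite-dimensional subspace of $C^1$ admits a diagonal-norm FSBP operator with the
eigenvalue property. We determined the exact worst-case number of nodes of FSBP operators for
spaces that contain the constants and for spaces that contain the linear functions. The lower
bounds show that a Gaussian node count requires an assumption on $\F$, such as the Tchebyshev
property used in \cite{BPZ,HHNN}, and that smoothness cannot replace it.

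Some questions remain open. For nonanalytic spaces, the grids of Theorem~\ref{thm:upper} need
not be $\F$-unisolvent, and we obtain unisolvence and the eigenvalue property only with
$L+2K+2$ nodes. We have only this weaker bound, too, when all functions in $\F$ vanish at an
endpoint. We do not know whether the term $2K$ can be removed in these cases, nor the exact
worst case among spaces that contain all polynomials up to a degree $d\ge2$. Finally, our
constructions do not control the smallest weight, and hence give no estimate of the admissible
time step.

\end{document}
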